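# The delay–DoF trade-off of the K×2 X-channel with local CSIT

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lee, Tandon and Heath showed that the $K\times2$ X-channel with local channel state information at the transmitters (CSIT) and normalized feedback delay $\lambda\le1$ achieves $\min\{2K/(K+1),\,2-\lambda\}$ sum degrees of freedom (DoF). We improve this strictly for every $\lambda>2/(K+1)$. We prove that the improved curve is optimal among all codes, linear or not, under fast fading and under block fading with a one-slot delay. For arbitrary block fading we prove that $2/(K+1)$ is exactly the largest delay causing no DoF loss, which answers a question of Lee, Tandon and Heath. We also show that the two-user X-channel with global delayed CSIT has exactly $6/5$ DoF. This was previously known only for linear codes.

## 1. Model and results

### 1.1 Model

There are $K\ge2$ transmitters and two receivers, with
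$$y_j(t)=\sum_{k=1}^K h_{jk}(t)x_k(t)+z_j(t),\qquad j=1,2.$$
The noises are i.i.d. $\mathcal{CN}(0,1)$. Transmitter $k$ has average power $P$ and an independent message $W_{jk}$ for each receiver $j$. The receivers know all channel coefficients. The entries of a channel matrix are i.i.d., with finite second moment and a density on $\mathbb C$ bounded by a constant $\mu$. Rayleigh fading is an example.

Time is divided into blocks of $T$ slots. The first $\tau$ slots of each block are *blind* and the others are *informed*. Put $\lambda=\tau/T$. We consider two fading models.

* **Block fading.** This is the model of [1], with $T_{\rm c}=T$ and $T_{\rm fb}=\tau$. An independent matrix is drawn for each block. In a blind slot the matrices of earlier blocks are available. In an informed slot the current matrix is also available.
* **Fast fading.** This is the alternating-CSIT model of [9], with perfect and delayed states. An independent matrix is drawn for each slot. In a blind slot the matrices of earlier slots are available. In an informed slot the current matrix is also available.

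With *global* CSIT, every transmitter sees the available matrices. With *local* CSIT, transmitter $k$ sees only their $k$th columns $(h_{1k},h_{2k})$. An encoder is an arbitrary function of its messages and its CSIT. We write $d_{\rm glob}$ and $d_{\rm loc}$ for the corresponding values of $\limsup_{P\to\infty} C_\Sigma(P)/\log P$, where $C_\Sigma$ is the sum capacity. Logarithms are to base 2.

Two of our theorems use the following condition.

> **(F)** Every blind slot carries a newly drawn channel matrix.

Condition (F) holds under fast fading for every $\lambda$, and under block fading when $\tau\le1$. The case $T=\tau=1$ is the standard delayed-CSIT model.

### 1.2 Previous results

For local CSIT, Theorem 1 of Lee, Tandon and Heath [1] gives
$$d_{\rm loc}\ge\min\Big\{\frac{2K}{K+1},\,2-\lambda\Big\}.\tag{1}$$
They leave open the largest delay at which $2K/(K+1)$ is achievable. Ying et al. [7] extend the scheme to other antenna configurations, but also obtain only one DoF for single-antenna nodes at $\lambda=1$. To our knowledge, (1) is the best previous bound.

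For global CSIT with $K=2$ and $\lambda=1$, Maleki, Jafar and Shamai [3] achieved $8/7$, and Ghasemi, Motahari and Khandani [4] achieved $6/5$. Lashgari, Avestimehr and Suh [5] proved that $6/5$ is optimal among *linear* codes and conjectured the extension to all codes. Kao and Avestimehr [6] extended the linear converse to multiple antennas.

The previous upper bounds that we know for arbitrary codes are the perfect-CSIT bound $2K/(K+1)$ [2] and the broadcast-channel bound $2-2\lambda/3$, obtained by letting the transmitters cooperate [8, 9]. Both equal $4/3$ when $K=2$ and $\lambda=1$.

### 1.3 New results

Define
$$
d_K^*(\lambda)=\begin{cases}\dfrac{2K}{K+1}, & 0\le\lambda\le\dfrac2{K+1},\\[3mm]
\dfrac87+\dfrac{6K-8}{7(K-1)}\,(1-\lambda), & \dfrac2{K+1}\le\lambda\le1.\end{cases}
$$

**Theorem 1 (a better trade-off).** In both fading models, $d_{\rm loc}\ge d_K^*(\lambda)$.

For $\lambda>2/(K+1)$, this exceeds (1) by $\frac{(K+1)\lambda-2}{7(K-1)}>0$.

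**Theorem 2 (optimality).** Under (F), $d_{\rm loc}=d_K^*(\lambda)$ for all $K$ and $\lambda$.

**Theorem 3 (the largest lossless delay).** In both fading models, for all $T$ and $\tau$,
$$d_{\rm glob}\le\frac{2K}{K+1}-\frac{2}{K^2+2K+3}\Big(\lambda-\frac2{K+1}\Big)^+.$$
Hence, with either local or global CSIT, $2K/(K+1)$ is achievable if and only if $\lambda\le2/(K+1)$.

**Theorem 4 (global CSIT).** Under (F),
$$d_{\rm glob}\le\frac{4K-2+2(K-1)(1-\lambda)}{3K-1},$$
and for $K=2$ we have $d_{\rm glob}=\min\{4/3,\ (8-2\lambda)/5\}$.

In particular, the standard two-user X-channel with delayed CSIT has exactly $8/7$ DoF if the CSIT is local and exactly $6/5$ if it is global.

The results for $\lambda=1$ also hold for any fixed longer delay. Extra delay cannot help, and the slots of the schemes below can be spaced arbitrarily far apart.

## 2. Achievability: proof of Theorem 1

We combine two schemes. Within a run of either scheme, the slots have independent channel matrices. We first describe them without noise.

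### Scheme A: eight symbols in seven slots, with local delayed CSIT

This is a retrospective alignment scheme in the sense of [3], with the same symbol count. Here the coefficients are chosen so that each transmitter needs only its own channels.

Only transmitters 1 and 2 are active. Receiver 1 wants $a_1,a_2,b_1,b_2$, and receiver 2 wants $a_3,a_4,b_3,b_4$. Put
$$
\begin{aligned}
u&=h_{21}(1)a_1+h_{21}(2)a_2, & v&=h_{22}(1)b_1+h_{22}(2)b_2,\\
u'&=h_{11}(3)a_3+h_{11}(4)a_4, & v'&=h_{12}(3)b_3+h_{12}(4)b_4.
\end{aligned}
$$
The transmissions are as follows.

| Slot | 1 | 2 | 3 | 4 | 5 | 6 | 7 |
|---|---|---|---|---|---|---|---|
| Transmitter 1 | $a_1$ | $a_2$ | $a_3$ | $a_4$ | $u$ | $u'$ | $0$ |
| Transmitter 2 | $b_1$ | $b_2$ | $b_3$ | $b_4$ | $0$ | $0$ | $v+v'$ |

Both receivers learn $u$, $u'$ and $v+v'$. Receiver 1 also knows $y_1(3)+y_1(4)=u'+v'$, so it obtains $v'$ and then $v$. It now has four linear forms $y_1(1),y_1(2),u,v$ in its four symbols. Up to sign, their determinant is
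$$h_{11}(1)h_{21}(2)h_{12}(2)h_{22}(1)-h_{12}(1)h_{22}(2)h_{11}(2)h_{21}(1),$$
which is nonzero almost surely. Receiver 2 decodes in the same way, using $y_2(1)+y_2(2)=u+v$.

### Scheme B (from [1]): 2K symbols in K+1 slots

Transmitter $k$ sends $s_{1k}$ in slot 1 and $s_{2k}$ in slot 2. In the $K-1$ informed slots $t=3,\dots,K+1$ it sends
$$\frac{h_{2k}(1)}{h_{2k}(t)}s_{1k}+\frac{h_{1k}(2)}{h_{1k}(t)}s_{2k}.$$
The quantities $y_1(1)$ and $y_1(t)-y_1(2)$ for $t\ge3$ are $K$ linear forms in $s_{11},\dots,s_{1K}$. Given the channels to receiver 2, their coefficients are independent and have densities. The system is therefore invertible almost surely. Receiver 2 is symmetric.

### Combining the schemes

If $\lambda\le2/(K+1)$, use only B. Otherwise, give B the fraction $\rho=(1-\lambda)(K+1)/(K-1)$ of all slots, including every informed slot, and give A the rest. The number of symbols per slot is then
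$$\rho\frac{2K}{K+1}+(1-\rho)\frac87=d_K^*(\lambda).$$

To schedule the runs, group the blocks into equal epochs, with a length that makes the required numbers of runs per epoch integers. Start that many runs in each epoch, and let each run take its successive slots from successive epochs. Its matrices are then independent, and the past CSIT it needs is available. In a long frame of epochs, only a vanishing fraction of slots at the ends is unused.

To account for power and noise, fix a large constant $A$. A transmitter stays silent whenever one of its precoding coefficients exceeds $A$ in modulus. The receivers discard such runs, and also runs in which solving the linear system leaves a noise variance above $A$. The probability $\epsilon_A$ of discarding a run tends to zero as $A\to\infty$. Code each symbol position across independent frames, using Gaussian codebooks of power a small constant times $P$. Each symbol then carries $(1-\epsilon_A)\log P-O_A(1)$ bits. Letting $P$, then $A$ and the frame length, tend to infinity proves Theorem 1. ∎

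For $K=2$ and global CSIT, replace Scheme A by the scheme of [4], which delivers six symbols in five slots using global delayed CSIT. This achieves $\min\{4/3,(8-2\lambda)/5\}$, as in [1, Corollary 1], and gives the lower bound in Theorem 4.

## 3. Reduction of the converses to entropy inequalities

We use a quantized channel, following Davoodi and Jafar [10].

Let $n$ be the code length and $G$ the collection of all channel matrices. **All entropies and mutual informations are conditioned on $G$.** Constants in $O(\cdot)$ depend only on $K$ and the channel law. Floors act separately on real and imaginary parts. The subscript $-k$ denotes all transmitters other than $k$.

Fix an integer $L\ge1$. Let $W=(W_1,\dots,W_K)$ consist of independent finite-valued variables, independent of $G$. Let $X_k(t)$ be a function of $W_k$ and the CSIT of transmitter $k$ in slot $t$, with real and imaginary parts in $\{0,\dots,2^L-1\}$. Put
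$$Y_j(t)=\Big\lfloor\sum_k h_{jk}(t)X_k(t)\Big\rfloor.$$
A symbol without a time index denotes the whole sequence. Given $G$, the sequences $X_1,\dots,X_K$ are independent. Let $\mathcal B$ be the set of blind slots, and abbreviate
$$Y=Y_2,\quad Y'=Y_1,\quad h_k=h_{2k},\quad r=H(Y),\quad r'=H(Y'),\quad p=2L(n-|\mathcal B|).$$
Write $A\lesssim B$ if $A\le B+O(n\sqrt L\log(L+1))$, uniformly over encoders.

**Proposition.**

* (a) Always, $r'\lesssim Kr$.
* (b) Always, $(K+2)r'\lesssim(K^2+K+1)r+p$.
* (c) Under (F), $Kr'\lesssim(2K-1)r+(K-1)p$.
* (d) Under (F) with local CSIT, $3r'\lesssim4r+\frac{3K-4}{K-1}\,p$.

**Lemma 1.** If $\alpha r'\lesssim\beta r+\gamma p$ for all encoders in a given model, with constants $\alpha,\beta>0$ and $\gamma\ge0$, then the sum DoF in that model is at most
$$\frac{2(\beta+\gamma(1-\lambda))}{\alpha+\beta}.$$

*Proof.* Given a code for the Gaussian channel, put $L=\lceil\frac12\log P\rceil$ and
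$$M_k(t)=\lfloor x_k(t)/2^L\rfloor,\qquad X_k(t)=\lfloor x_k(t)\rfloor-2^LM_k(t).$$
The Gaussian integers $M_k(t)$ have bounded average second moment, so $H(M)=O(n)$. The variable
$$N_j(t)=y_j(t)-Y_j(t)-2^L\sum_kh_{jk}(t)M_k(t)$$
has bounded second moment. Given all messages and $G$, it equals $z_j(t)$ plus a constant.

Let $\mathbf W_j$ denote the messages for receiver $j$, and $R_j$ their total rate. With $\mathsf h$ denoting differential entropy,
$$I(\mathbf W_1,\mathbf W_2;y_j\mid Y_j)\le H(M)+\mathsf h(N_j)-\mathsf h(z_j)=O(n).$$
Also $H(Y_2)\le2nL+O(n)$. For reliable codes and large $n$, Fano's inequality therefore gives
$$nR_1\le H(Y_1\mid\mathbf W_2)+O(n),\qquad nR_2\le2nL-H(Y_2\mid\mathbf W_2)+O(n).$$
Apply the hypothesis for each fixed value of $\mathbf W_2$, with $W_k=W_{1k}$, and average. This yields
$$\alpha R_1+\beta R_2\le2L\big(\beta+\gamma(1-\lambda)\big)+o(L).$$
Add the same inequality with the receivers exchanged. ∎

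By Lemma 1, parts (a) and (d) give the upper bound in Theorem 2, parts (a) and (b) give that in Theorem 3, and parts (a) and (c) give those in Theorem 4. It remains to prove the Proposition.

### Rounding errors

Let $\Lambda(t)=2+\sum_{j,k}(|h_{jk}(t)|+|h_{jk}(t)|^{-1})$. Our assumptions imply $\mathbb E\log\Lambda(t)<\infty$.

We say that $B$ *nearly determines* a sequence $A$ if, given $B$ and $G$, each $A(t)$ is confined to $\Lambda(t)^{O(1)}$ values. In that case $H(A\mid B)=O(n)$. Each use of this notion below rests on the fact that a disc of radius $R$ contains $O(1+R^2)$ Gaussian integers. The same fact gives
$$H(Y_j(t))\le2L+O(1),\qquad H\big(X_k(t)\mid Y(t),X_{-k}(t)\big)=O(1).\tag{2}$$

## 4. Proof of (a) and (b)

By independence and (2),
$$H(X_k)=H(X_k\mid X_{-k})\lesssim H(Y\mid X_{-k})\le r.\tag{3}$$
Since $r'\le H(X)=\sum_kH(X_k)$, part (a) follows.

For (b), put $\Delta=Kr-H(X)$, so that $\Delta\le Kr-r'$. Divide time into consecutive *segments*. Under block fading, the blind slots of a block form one segment. Every other slot, and every slot under fast fading, is its own segment. In this section $X(i)$ denotes the inputs in segment $i$, and $X^{<i}$ the earlier inputs. Put
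$$\delta_i=K\,H(Y(i)\mid Y^{<i})-H(X(i)\mid X^{<i}),\qquad\text{so that}\quad\sum_i\delta_i=\Delta.$$

**Informed segments.** By (2) and independence,
$$H(Y(i)\mid Y^{<i})\ge H(Y(i)\mid X^{<i},X_{-k}(i))\ge H(X_k(i)\mid X_k^{<i})-O(1).$$
Summing over $k$ gives $\delta_i\ge-O(1)$.

**Blind segments.** We use statistically equivalent virtual receivers, a standard device for delayed CSIT. Let the segment have $n_i$ slots, and let $\Gamma$ be a $K\times K$ matrix of fresh channel coefficients. The pair $(X(i),Y^{<i})$ depends only on $W$ and earlier matrices. Hence each of the $K$ rows of $\lfloor\Gamma X(i)\rfloor$ has entropy $H(Y(i)\mid Y^{<i})$ given $(Y^{<i},\Gamma)$.

These rows together confine the input vector of each slot to $O((1+\|\Gamma^{-1}\|)^{2K})$ values. A row of $\Gamma$ lies within $\varepsilon$ of the span of the others with probability at most $\pi K\mu\varepsilon^2$, so $\mathbb E\log(1+\|\Gamma^{-1}\|)<\infty$. Therefore
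$$H(X(i)\mid Y^{<i})\le K\,H(Y(i)\mid Y^{<i})+O(n_i).$$
Equivalently, $I(X(i);X^{<i}\mid Y^{<i})\le\delta_i+O(n_i)$. Combining the two cases gives
$$\sum_{i\text{ blind}}I(X(i);X^{<i}\mid Y^{<i})\lesssim\Delta.\tag{4}$$

**Independent copies.** We now use a copy construction in the spirit of Zhang and Yeung [11]. Let $V_k$ be the sequence $Y$ that results, on the same channel $G$, when $W_k$ is kept and all other messages are replaced by independent copies. Use fresh copies for each $k$, and put $V=(V_1,\dots,V_K)$.

Given $G$, the pairs $(X_k,V_k)$ are independent, and $(X_k,V_k)$ has the law of $(X_k,Y)$. With indices modulo $K$, (3) gives
$$I(X;V)=\sum_kI(X_k;Y)\le\sum_kI(X_{-(k+1)};Y)\lesssim\Delta.$$
In a blind segment the two receivers are statistically equivalent given $X^{<i}$. Thus
$$
\begin{aligned}
H(Y'(i)\mid V^{<i})&\le H(Y'(i)\mid X^{<i})+I(X(i);X^{<i}\mid V^{<i})\\
&=H(Y(i)\mid X^{<i})+\sum_kI(X_k(i);X_k^{<i}\mid Y^{<i})\\
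&\le H(Y(i)\mid Y^{<i})+K\,I(X(i);X^{<i}\mid Y^{<i}).
\end{aligned}
$$
Sum this over the blind segments, apply (4), and bound the informed slots by (2). We obtain
$$r'\le I(X;V)+H(Y'\mid V)\lesssim r+p+(K+1)\Delta.$$
Substituting $\Delta\le Kr-r'$ proves (b). ∎

## 5. An estimation lemma

From now on assume (F). Write $Y_{\mathcal B}=(Y(t))_{t\in\mathcal B}$.

The next lemma says that if the blind outputs have low entropy, the receiver can estimate the individual blind inputs accurately. Its starting point is the collision estimate of the aligned-images method [10].

**Lemma 2.** Fix a nonempty set $J$ of transmitters. For $t\in\mathcal B$ put $\theta_t=(h_k(t))_{k\in J}$, and let $\Omega$ consist of all the other independently drawn channel coefficients. Let $(U^s)_{s\in\mathcal S}$ be a finite family of functions of $(W,\Omega)$, and let $\sigma\in\mathcal S$ be any function of $(W,G)$. Then there are estimates $\hat X(t)$, which are functions of $(\sigma,U^\sigma,Y_{\mathcal B},G)$, such that
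$$\sum_{t\in\mathcal B}\mathbb E\log\big(1+\|X_J(t)-\hat X(t)\|^2\big)\le H(Y_{\mathcal B}\mid U^\sigma,\sigma)+2\log|\mathcal S|+O(n).$$

*Proof.* First fix $s$. Let $X(t;w)$ and $Y(t;w)$ be the signals that the message tuple $w$ would produce on the actual channel. Let $\pi_t$ be the posterior law of $W$ given $G$, $U^s$ and the blind outputs before $t$.

The law $\pi_t$ is the prior conditioned on the set of $w$ that reproduce these observations. It is therefore a function of
$$\mathcal F_t=(W,\Omega,(\theta_{t'})_{t'<t}).$$
So is each $X(t;w)$, because slot $t$ is blind. By (F), $\theta_t$ is independent of $\mathcal F_t$.

Put $E_t=\{w:Y(t;w)=Y(t)\}$ and $q_t=\pi_t(E_t)$, which is positive almost surely. Let $\hat X^s(t)$ be the mean of $X_J(t;w)$ under $\pi_t$ conditioned on $E_t$. By Jensen's inequality,
$$v_t:=q_t\big(1+\|X_J(t)-\hat X^s(t)\|^2\big)\le1+\sum_w\pi_t(w)\mathbf 1_{\{w\in E_t\}}\|X_J(t;w)-X_J(t)\|^2.$$

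Fix $w$, put $\zeta=X(t;w)-X(t)$, and suppose $\zeta_J\ne0$. Choose $k\in J$ maximizing $|\zeta_k|$. If $w\in E_t$, then $|\sum_jh_j(t)\zeta_j|<\sqrt2$. Given the other coefficients, this confines $h_k(t)$ to a disc of area $2\pi/|\zeta_k|^2$. Since $\|\zeta_J\|^2\le K|\zeta_k|^2$,
$$\mathbb E[v_t\mid\mathcal F_t]\le\kappa:=1+2\pi K\mu.$$
The earlier factors $v_{t'}$ are functions of $\mathcal F_t$. Hence $\Pi_s=\prod_{t\in\mathcal B}v_t$ satisfies $\mathbb E\Pi_s\le\kappa^n$.

Now select $s=\sigma$ and set $\hat X=\hat X^\sigma$. By Jensen's inequality,
$$\mathbb E\log\Pi_\sigma\le\log\sum_s\mathbb E\Pi_s\le\log|\mathcal S|+n\log\kappa.\tag{5}$$

For fixed $s$, the product $Q_s=\prod_tq_t$ is the conditional probability of the observed value $y$ of $Y_{\mathcal B}$ given $(U^s,G)$. Let $\rho_s=\Pr(\sigma=s\mid U^s,G)$. On the event $\sigma=s$,
$$Q_s\ge\rho_s\,\Pr(Y_{\mathcal B}=y\mid\sigma=s,U^s,G).$$
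Moreover, $\mathbb E[1/\rho_\sigma]=\sum_s\mathbb E[\mathbf 1_{\{\sigma=s\}}/\rho_s]\le|\mathcal S|$. Consequently
$$\mathbb E\log(1/Q_\sigma)\le H(Y_{\mathcal B}\mid U^\sigma,\sigma)+\log|\mathcal S|.\tag{6}$$
Adding (5) and (6) proves the lemma. ∎

## 6. Leading digits, and proof of (c)

The linear converse of [5] isolates the equations in a single transmitter's symbols that the unintended receiver can recover. For general codes, we give this role to the recoverable leading binary digits of the inputs.

A *level vector* is a random vector $u\in\{0,\dots,L\}^{\mathcal B}$ that is a function of $(W,G)$. Its size is
$$|u|=2\sum_{t\in\mathcal B}\mathbb E\,u(t).$$
A *profile* is a $K$-tuple $\ell=(\ell_1,\dots,\ell_K)$ of level vectors. A profile takes at most $2^\eta$ values, where $\eta=Kn\log(L+1)$. In particular $H(\ell)\le\eta\lesssim0$.

Write $H_\ell$ for entropy conditioned also on $\ell$. The leading digits selected by $\ell$ are
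$$C_k^\ell(t)=\lfloor X_k(t)/2^{\ell_k(t)}\rfloor,\qquad t\in\mathcal B.$$

**Lemma 3.** If $m$ is a profile determined by the profile $\ell$, then
$$I(X_k;X_{-k}\mid C^m,\ell)\lesssim0,\tag{7}$$
$$r'\lesssim H_\ell(C^m)+|\max\nolimits_km_k|+p,\tag{8}$$
$$r'\lesssim H_\ell(C^m)+K\,H_\ell(Y\mid C^m).\tag{9}$$

*Proof.* Each $C_j^m$ is a function of $(X_j,\ell)$. By the chain rule, the left side of (7) is at most $I(X_k;X_{-k}\mid\ell)$. Since the inputs are independent, this is at most $H(\ell)$.

Given $(C^m,\ell,G)$, a blind output $Y'(t)$ has at most $\Lambda(t)^{O(1)}4^{\max_km_k(t)}$ possible values. The informed outputs have total entropy at most $p+O(n)$. This proves (8).

By (7) and (2),
$$H_\ell(X_k\mid C^m)\lesssim H_\ell(X_k\mid X_{-k},C^m)\lesssim H_\ell(Y\mid C^m).$$
Sum over $k$ and use $r'\le H(X)\lesssim H_\ell(C^m)+H_\ell(X\mid C^m)$ to get (9). ∎

**Proof of (c).** Apply Lemma 2 with $J=\{1,\dots,K\}$ and no side information. For every $k$, set
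$$\ell_k(t)=\min\big\{L,\ \lceil\log(1+\|X(t)-\hat X(t)\|)\rceil\big\}.$$
Since $2\lceil\log(1+x)\rceil\le\log(1+x^2)+3$ for $x\ge0$, we have $|\max_k\ell_k|\lesssim r$.

If $\ell_k(t)=L$, then $C_k^\ell(t)=0$. Otherwise $|X_k(t)-\hat X_k(t)|<2^{\ell_k(t)}$, which leaves at most nine values for $C_k^\ell(t)$. So $(Y,\ell)$ nearly determines $C^\ell$. With $c=H_\ell(C^\ell)$, it follows that $H_\ell(Y\mid C^\ell)\lesssim r-c$.

Now (8) and (9) give
$$r'\lesssim c+r+p,\qquad r'\lesssim Kr-(K-1)c.$$
Add $K-1$ times the first inequality to the second. ∎

## 7. Local CSIT: proof of (d)

With local CSIT, the other transmitters' inputs do not depend on the channel of transmitter $k$. They can therefore supply side information in Lemma 2, even from future slots. This is the only way in which we use locality.

For a profile $\ell$, a level vector $u$ and $t\in\mathcal B$, define
$$
\begin{aligned}
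\xi_k^\ell(t)&=X_k(t)-2^{\ell_k(t)}C_k^\ell(t),\\
S^\ell[u](t)&=\Big\lfloor2^{-u(t)}\sum_jh_j(t)\xi_j^\ell(t)\Big\rfloor,\\
Z_k^\ell(t)&=\Big\lfloor2^{-\ell_k(t)}\sum_{j\ne k}h_j(t)\xi_j^\ell(t)\Big\rfloor,
\end{aligned}
$$
and put $U_k^\ell=(C_{-k}^\ell,Z_k^\ell)$. The residual $\xi_k^\ell$ consists of the digits not selected by $\ell$, and $|\xi_k^\ell(t)|\le\sqrt2\,2^{\ell_k(t)}$. Given $\ell$, the definitions imply two facts.

* **(N1)** Given $C^\ell$, the sequences $Y_{\mathcal B}$ and $S^\ell[0]$ nearly determine each other.
* **(N2)** The sequences $Z_k^\ell$ and $S^\ell[\ell_k]$ nearly determine each other.

Also, $S^\ell[0]$ and $u$ determine $S^\ell[u]$.

### Step 1. A profile at which little more can be decoded

**Lemma 4.** There is a profile $\ell$ with the following properties.

* **(P1)** In each blind slot, $\max_k\ell_k(t)$ is attained by at least two indices.
* **(P2)** $H_\ell(C^\ell\mid Y)\lesssim0$.
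* **(P3)** $|\ell_k|\lesssim H_\ell(Y_{\mathcal B}\mid U_k^\ell)$ for every $k$.

*Proof.* We define an operation $\ell\mapsto\ell^+$ and iterate it.

Fix $k$ and take $J=\{k\}$. For each *deterministic* profile $s$, locality implies that $U_k^s$ is a function of $(W,\Omega)$. Thus Lemma 2 applies to this family with $\sigma=\ell$, and gives estimates $\hat X_k(t)$. Having done this for every $k$, define
$$
\begin{aligned}
m_k(t)&=\min\big\{\ell_k(t),\ \lceil\log(1+|X_k(t)-\hat X_k(t)|)\rceil\big\},\\
\ell_k^+(t)&=\min\big\{m_k(t),\ \max\nolimits_{j\ne k}m_j(t)\big\}.
\end{aligned}
$$
The second line lowers the largest entry in each slot to the second largest. So $\ell^+$ satisfies (P1), and $\ell^+\le\ell$. Lemma 2 gives
$$|\ell_k^+|\le H_\ell(Y_{\mathcal B}\mid U_k^\ell)+O(\eta).\tag{10}$$

Given $(Y,\ell,m)$, we can pass from $C^\ell$ to $C^{\ell^+}$ in three stages.

1. By (N1) and (N2), $C^\ell$ nearly determines every $U_k^\ell$. These determine the estimates $\hat X_k$.
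2. The estimates and $C^\ell$ nearly determine $C^m$. Indeed, either $m_k(t)=\ell_k(t)$, or $|X_k(t)-\hat X_k(t)|<2^{m_k(t)}$.
3. $C^m$ nearly determines $C^{\ell^+}$. Indeed, if $\ell_k^+(t)<m_k(t)$, all other inputs in slot $t$ are known to within $\sqrt2\,2^{\ell_k^+(t)}$. Then $Y(t)$ locates $X_k(t)$ to within $\Lambda(t)^{O(1)}2^{\ell_k^+(t)}$.

Since $H(\ell,m)\le2\eta$, we conclude that
$$H_{\ell^+}(C^{\ell^+}\mid Y)\le H_\ell(C^\ell\mid Y)+O(\eta).\tag{11}$$

Start from $\ell\equiv L$, which satisfies (P1) and has $C^\ell=0$. Iterate $N=\lceil\sqrt L\rceil$ times. Every iterate satisfies (P1), and by (11) it satisfies (P2) with error $O(N\eta)$.

The quantity $\sum_k|\ell_k|$ is nonincreasing and lies in $[0,2KnL]$. At some step it therefore drops by at most $2KnL/N$. For the profile entering that step, $|\ell_k|\lesssim|\ell_k^+|$ for every $k$, and (10) gives (P3). ∎

Fix this profile and omit the superscript $\ell$. Let $a(t)$ be the largest of $\ell_1(t),\dots,\ell_K(t)$, and let $b(t)$ be the third largest, counted with multiplicity. For $K=2$, put $b=0$. By (P1), the second largest also equals $a(t)$. Define
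$$c=H_\ell(C),\qquad e=H_\ell(Y\mid C),\qquad f=H_\ell(S[b]\mid C),\qquad\omega=\frac{K-2}{K-1}.$$
By (P2),
$$c+e\lesssim r.\tag{12}$$

### Step 2. A lower bound on the entropy of the decoded digits

For level vectors $u$ determined by $\ell$, put $\varphi(u)=H_\ell(S[u]\mid C)$ and
$$g(u)=|u|-H_\ell(S[0]\mid S[u],C)=|u|-\varphi(0)+\varphi(u).$$
Given $S[u](t)$, there are at most $4^{u(t)}$ values of $S[0](t)$. Hence $g\ge0$. Also $g(0)=0$.

By (P3), (N1) and (N2),
$$|\ell_k|\lesssim H_\ell(Y_{\mathcal B}\mid C_{-k},Z_k)\lesssim H_\ell(C_k\mid C_{-k})+H_\ell(S[0]\mid S[\ell_k],C).$$
That is, $g(\ell_k)\lesssim H_\ell(C_k\mid C_{-k})$. Summing over $k$ and using the chain rule gives
$$\sum_kg(\ell_k)\lesssim c.\tag{13}$$

Let $\wedge$ and $\vee$ denote the slotwise minimum and maximum. Given $\ell$, the pair $(S[u],S[v])$ determines $S[u\wedge v]$, and each member of the pair determines $S[u\vee v]$. Submodularity of entropy, together with $|u|+|v|=|u\wedge v|+|u\vee v|$, gives
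$$g(u)+g(v)\ge g(u\wedge v)+g(u\vee v).$$
A fixed sequence of replacements $(u,v)\mapsto(u\vee v,u\wedge v)$, such as that of bubble sort, sorts $\ell_1,\dots,\ell_K$ in all slots simultaneously. Since $g\ge0$ and $0\le\omega\le1$,
$$\sum_kg(\ell_k)\ge2g(a)+\omega g(b).$$

By (N1), $\varphi(0)\lesssim e$. Hence $|a|-e\lesssim g(a)$ and $|b|-e+f\lesssim g(b)$. Together with (13), this gives
$$2|a|+\omega(|b|+f)\lesssim c+(2+\omega)e.\tag{14}$$

### Step 3. The levels occupied by exactly two residuals

Let $D_k(t)=\lfloor X_k(t)/2^{\min\{\ell_k(t),b(t)\}}\rfloor$ for $t\in\mathcal B$. Given $\ell$, the array $D$ determines $C$. We claim that
$$H_\ell(D\mid C)\lesssim2f,\qquad H_\ell(Y\mid D)\lesssim e-f.\tag{15}$$

Put $\mathcal T_k=\{t\in\mathcal B:\ell_k(t)>b(t)\}$. By (P1), each slot belongs to either none or exactly two of these sets. In the first case $D(t)=C(t)$.

In the second case, say $t\in\mathcal T_k\cap\mathcal T_j$, every residual other than $\xi_k(t)$ and $\xi_j(t)$ has modulus at most $\sqrt2\,2^{b(t)}$. So $D_k(t)$, $C(t)$ and $S[b](t)$ locate $X_j(t)$ to within $\Lambda(t)^{O(1)}2^{b(t)}$. They therefore nearly determine the whole vector $D(t)$.

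Shearer's inequality [12] states that $2H(A)\le\sum_kH(A_{\mathcal T_k})$ if every nonconstant coordinate of $A$ lies in at least two of the sets $\mathcal T_k$. Apply it for each value of $(G,\ell,C,S[b])$ and average:
$$
\begin{aligned}
2H_\ell(D\mid C,S[b])&\le\sum_kH_\ell\big((D(t))_{t\in\mathcal T_k}\mid C,S[b]\big)\\
&\lesssim\sum_kH_\ell(D_k\mid C)\ \lesssim\ H_\ell(D\mid C).
\end{aligned}
$$
The last step uses (7). Since $H_\ell(D\mid C)\le f+H_\ell(D\mid C,S[b])$, the first inequality in (15) follows.

For the second, $D$ locates every residual to within $\sqrt2\,2^{b(t)}$, so it nearly determines $S[b]$. By (N1), so does $(Y,C)$. Thus
$$H_\ell(Y\mid D)\lesssim H_\ell(Y\mid C,S[b])=H_\ell(Y,S[b]\mid C)-f\lesssim e-f.$$

### Step 4. Conclusion

Apply (8) with $m=\ell$. Then apply (8) and (9) with $m_k=\ell_k\wedge b$, for which $C^m=D$. By (15), we obtain
$$
\begin{aligned}
r'&\lesssim c+|a|+p,\\
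r'&\lesssim c+2f+|b|+p,\\
r'&\lesssim c+2f+K(e-f).
\end{aligned}
$$
Add these with weights $2$, $\omega$ and $1-\omega$. Since $K(1-\omega)=2-\omega$,
$$3r'\lesssim3c+2|a|+\omega(|b|+f)+(2-\omega)e+(2+\omega)p.$$
By (14) and then (12),
$$3r'\lesssim4(c+e)+(2+\omega)p\lesssim4r+\frac{3K-4}{K-1}\,p.$$
This proves (d), and completes the proofs of Theorems 2, 3 and 4. ∎

## 8. What remains open

Lemma 2 needs a fresh channel draw in each blind slot. For block fading with $\tau\ge2$, Theorems 1 and 3 improve (1) and identify the lossless range of delays exactly, but they do not match when $\lambda>2/(K+1)$. We also do not claim that the global bound of Theorem 4 is tight for $K\ge3$.
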